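\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{que}{Question}
\DeclareMathOperator{\BMOA}{BMOA}
\DeclareMathOperator{\BMO}{BMO}
\newcommand{\T}{\mathbb T}
\newcommand{\Tg}{\mathbf T_g}
\newcommand{\Hp}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\W}{\mathcal W}
\newcommand{\bq}{\mathbf q}
\newcommand{\bQ}{\mathbf Q}

\begin{document}
\title{Mean oscillation and Volterra operators on Hardy spaces of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the symbols of bounded Volterra operators $\Tg$ on the Hardy spaces $\Hp^p$ of Dirichlet series in terms of mean oscillation. For an arbitrary symbol $g$, we prove that $\Tg$ is bounded on $\Hp^2$ if and only if multiplication by $g$ has uniformly bounded commutators with the horizontal translations. We then introduce an explicit $\BMO$ norm, in which the usual supremum is replaced by an iterated $L^q$ norm over the primes. It dominates the norm of $\Tg$ on every $\Hp^p$, $0<p<\infty$, and the reverse inequality holds up to a factor equal to the degree of $g$, which is optimal. This characterizes the bounded Volterra operators with homogeneous symbols of any degree, by a condition that does not involve $p$. For general symbols, boundedness is known to depend on $p$; we show that the dependence disappears when the $n$th coefficient is divided by $\Omega(n)^{1+\varepsilon}$, and that a power of the degree must be lost. We also obtain a converse of the John--Nirenberg inequality, with the loss of one derivative.
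\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be analytic in the unit disc, put $g_r(z)=g(rz)$, and let $P_r$ be convolution with the Poisson kernel. One of the many norms on $\BMOA(\mathbb D)$ is
\begin{equation}\label{eq:disc}
\sup_{0<r<1}\big\|P_r|g-g_r|^2\big\|_{L^\infty(\T)}^{1/2}.
\end{equation}
By theorems of Pommerenke \cite{Pom}, Aleman and Siskakis \cite{AS}, and Aleman and Cima \cite{AC}, it is comparable to the norm of the Volterra operator $f\mapsto\int_0^z fg'$ on $H^p(\mathbb D)$, for every $0<p<\infty$. Boundedness can thus be read off from the oscillation of the symbol, one scale at a time, and the exponent plays no role.

Brevig, Perfekt, and Seip \cite{BPS} proposed to use Volterra operators to find out what $\BMO$ should mean for the Hardy spaces $\Hp^p$ of Dirichlet series \cite{HLS,Bay}. For $g(s)=\sum_{n\ge1}b_nn^{-s}$ they considered
\[
\Tg f(s):=-\int_s^{+\infty}f(w)g'(w)\,dw
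\]
and the space $\X_p$ of symbols for which $\Tg$ is bounded on $\Hp^p$. They showed that membership in $\X_p$ is equivalent to a Carleson embedding, which has to be verified for all $f$ in $\Hp^p$ and on all scales at once. For linear symbols they found a condition on $g$ alone, namely that $g$ be in $\Hp^2$, and they asked whether $\X_p$ is independent of $p$.

Z.~Li and Wang \cite{LW} recently answered this question in the negative, with a symbol that belongs to $\X_p$ only when $p$ is an even integer. M.~Li and Wang \cite{LW2} found the sharp weighted $\ell^2$ condition on the coefficients that ensures boundedness, and they characterized boundedness within a class of $2$-homogeneous symbols supported on separated blocks of primes. As far as we know, no description of $\X_p$ resembling \eqref{eq:disc} has been available, even for general $2$-homogeneous symbols, and it has not been known how far apart the spaces $\X_p$ can be. The present paper deals with both problems.

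Write $g_\sigma(s):=g(s+\sigma)$. Our first result, Theorem~\ref{thm:osc}, holds for every symbol and reduces the Carleson embedding to a single scale. For $p=2$ it states that
\begin{equation}\label{eq:comm}
\|\Tg\|_{\mathcal L(\Hp^2)}\asymp\sup_{\sigma>0}\ \sup_{\|f\|_{\Hp^2}=1}\|gf_\sigma-(gf)_\sigma\|_{\Hp^2}.
\end{equation}
In other words, $\X_2$ consists of the symbols whose commutators with the horizontal translations are uniformly bounded. There is a corresponding statement for $p=1$.

We next remove the test function. Let $P_\sigma$ be the Poisson integral on the infinite polytorus with radius $p_j^{-\sigma}$ in the variable attached to the $j$th prime $p_j$. We define
\begin{equation}\label{eq:star}
\|g\|_*:=\sup_{\sigma>0}\big\|P_\sigma|g-g_\sigma|^2\big\|_{\bq(\sigma)}^{1/2},\qquad q_j(\sigma):=2+\frac1{\sigma\log p_j},
\end{equation}
where $\|\cdot\|_{\bq(\sigma)}$ is the iterated norm with exponent $q_j(\sigma)$ in the $j$th variable, the smallest prime being outermost. With the supremum norm in place of $\|\cdot\|_{\bq(\sigma)}$, this would be the $\BMO$ norm of the semigroup $P_\sigma$ in the sense of Duong and Yan \cite{DY} and Junge and Mei \cite{JM}. That norm is too large here, since at the scale $\sigma$ a test function cannot localize all the variables; the exponents $q_j(\sigma)$ measure how well it can localize each of them.

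Say that $g$ has \emph{degree} at most $m$ if $b_n=0$ whenever $n$ has more than $m$ prime factors, counted with multiplicity. Our main result, Theorem~\ref{thm:main}, is that
\begin{equation}\label{eq:main}
\frac1m\,\|g\|_*\ll_p\|\Tg\|_{\mathcal L(\Hp^p)}\ll_p\|g\|_*,\qquad 0<p<\infty.
\end{equation}
The right inequality holds for all symbols, and the left one for symbols of degree at most $m$. If $g$ involves only $d$ primes, then $m$ may be replaced by $d$, so that the theorem in the disc is included.

It follows that the question of Brevig, Perfekt, and Seip has an affirmative answer for all symbols of bounded degree, and that the norms of $\Tg$ on two Hardy spaces differ by at most a constant times the degree. This should be compared with the norms of $g$ itself in two Hardy spaces, whose ratio can be exponential in the degree. For arbitrary symbols and $\varepsilon>0$ we obtain
\[
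\sum_{n\ge2}b_nn^{-s}\in\X_p\quad\Longrightarrow\quad\sum_{n\ge2}\frac{b_n}{\Omega(n)^{1+\varepsilon}}\,n^{-s}\in\bigcap_{0<q<\infty}\X_q .
\]
Moreover, it was shown in \cite{BPS} that every $g$ in $\X_p$ is exponentially integrable on the polytorus. We prove that if $g'$ is exponentially integrable, then $g$ is in every $\X_p$.

We stress that $\|\cdot\|_*$ is not an equivalent norm on all of $\X_p$. By \cite{LW}, no single norm can be equivalent to the norms of all the spaces $\X_p$. We show that the factor $m$ in \eqref{eq:main} is of the right order, and that the comparison between $\X_1$ and $\X_2$ must lose some power of $m$. We have not been able to settle the following.

\begin{que}\label{que:exp}
What is the infimum of the numbers $a$ such that $\|\Tg\|_{\mathcal L(\Hp^1)}\ll m^a\|\Tg\|_{\mathcal L(\Hp^2)}$ for all symbols of degree at most $m$?
\end{que}

Our results say that it lies in $(0,1]$.

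The paper is organized as follows. Section~\ref{sec:prelim} introduces the classes of weights and the seminorms that we use. In Section~\ref{sec:osc} we prove \eqref{eq:comm} by an absorption argument, which rests on the fact that $g'f$ is again a test function. Section~\ref{sec:bmo} contains the proof of \eqref{eq:main}. The main task there is to build from $g$ a weight that realizes the iterated norm and does not decay too quickly inside the polydisc. The consequences are drawn in Section~\ref{sec:cons}, where we also treat a family of multiplicative symbols from \cite{BPS}. Section~\ref{sec:sharp} is concerned with sharpness.

\subsection*{Notation}
We write $A\ll B$ if $A\le CB$ for a constant $C$, and $A\asymp B$ if also $B\ll A$. Subscripts indicate dependence of the constant on parameters. We set $\ell_j:=\log p_j$, and $\Omega(n)$ is the number of prime factors of $n$ counted with multiplicity. An integral with no domain indicated is taken over the polytorus, with respect to normalized Haar measure. A \emph{rotation} is a map $z\mapsto(\chi_1z_1,\chi_2z_2,\ldots)$ with $|\chi_j|=1$.

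\section{Weights, Carleson constants, and iterated norms}\label{sec:prelim}

\subsection{Two Poisson integrals}
We identify a Dirichlet series with its Bohr lift, obtained by writing $z_j$ for $p_j^{-s}$. Then $\Hp^p$ is the closure of the polynomials in $L^p(\T^\infty)$. For a function $W$ on the closed polydisc $\overline{\mathbb D}{}^d$ and $\operatorname{Re}w\ge0$, put
\[
W_w(z):=W(p_1^{-w}z_1,\ldots,p_d^{-w}z_d).
\]
This agrees with the notation $g_\sigma$ above. The derivative $g'$ is always taken in the variable $s$, and $g'_w$ means $(g')_w$. Besides $P_\sigma$, we need the Poisson integral of the half-plane,
\[
\Pi_tW:=\int_{\mathbb R}W_{i\tau}\,\pi_t(\tau)\,d\tau,\qquad\pi_t(\tau):=\frac{t}{\pi(t^2+\tau^2)}.
\]
Both $P_t$ and $\Pi_t$ are symmetric averages of rotations. If $W$ is continuous and plurisubharmonic, then on the torus
\begin{equation}\label{eq:sub}
W_{s+t}\le P_tW_s\qquad\text{and}\qquad W_{s+t}\le\Pi_tW_s .
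\end{equation}
In particular, $\int W_s$ is non-increasing in $s$.

\begin{lem}\label{lem:rot}
Let $\|\cdot\|$ be a rotation invariant seminorm on the polynomials in $d$ variables, possibly with values in a Hilbert space, and let $g$ be such a polynomial.
\begin{itemize}
\item[(i)] For $t>0$ and $k=1,2,\ldots$, we have $\|g_t\|\le\|g\|$, $\|g-g_{kt}\|\le k\|g-g_t\|$, and $t\|g'_t\|\le\|g-g_t\|$.
\item[(ii)] $\|g-g_\sigma\|\le\min(\sigma,2)\|g'\|$.
\item[(iii)] The function $\log\|g(e^{t_1}z_1,\ldots,e^{t_d}z_d)\|$ is convex on $\mathbb R^d$ and non-decreasing in each $t_j$. If $g$ has degree at most $m$, then $\|g(Rz)\|\le R^m\|g\|$ for $R\ge1$.
\end{itemize}
\end{lem}

\begin{proof}
The first inequality in (i) holds because $g_t=\Pi_tg$, and the second follows by telescoping. The coefficients of $-tg'_t$ are those of $g-g_t$ multiplied by $x/(e^x-1)$, with $x=t\log n$. This function is convex on $[0,\infty)$ and decreases from $1$ to $0$. By P\'olya's criterion, its even extension is the Fourier transform of a probability measure, which gives the third inequality.

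The logarithm of a seminorm of a holomorphic function is plurisubharmonic. The maximum principle applied to $2^wg'_w$ therefore gives $\|g'_s\|\le2^{-s}\|g'\|$, and (ii) follows by integration. Likewise, $\log\|g(e^{\zeta_1}z_1,\ldots,e^{\zeta_d}z_d)\|$ is plurisubharmonic in $\zeta$ and independent of $\operatorname{Im}\zeta$, hence convex. It is monotone because it is bounded above as $t_j\to-\infty$. The last claim is the maximum principle for $\zeta^{-m}g(\zeta z)$ in $|\zeta|\ge1$.
\end{proof}

\subsection{Carleson constants and oscillation}
Let $\W_0$ be the class of continuous functions $W\ge0$ on some $\overline{\mathbb D}{}^d$ such that $\log W$ is plurisubharmonic. For $p>0$, let $\W_p\subset\W_0$ consist of the uniform limits of finite sums $\sum_i|f_i|^p$, where the $f_i$ are polynomials in $d$ variables. Each class $\W_p$, $p\ge0$, is closed under sums, products, the maps $W\mapsto W_w$, averages of rotations, and integration over $\T$ in one of the variables. For $g$ and $h$ in $\Hp^2$ and $p\ge0$, we set
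\begin{align*}
C(g,p)^2&:=\sup_W\int_0^\infty\!\!\int W_s|g'_s|^2\,s\,ds,\\
\|h\|_{p,t}^2&:=\sup_W\int W_t|h|^2,\qquad\qquad A(g,p):=\sup_{t>0}\|g-g_t\|_{p,t},
\end{align*}
where $W$ ranges over the weights in $\W_p$ with $\int W\le1$. Clearly $C(g,p)\le C(g,0)$. The Carleson measure theorem of \cite[Thm.~5.1]{BPS} (see also \cite{BPc}) states that
\begin{equation}\label{eq:BPS}
\|\Tg\|_{\mathcal L(\Hp^p)}\asymp_pC(g,p),\qquad0<p<\infty.
\end{equation}
Taking $W=1$, we see that $\X_p\subset\Hp^2$, so all our symbols will be in $\Hp^2$.

The seminorm $\|\cdot\|_{p,t}$ is rotation invariant. Hence, if $U$ is any average of rotations, then
\begin{equation}\label{eq:avg}
\int W_t\,U(|h|^2)\le\|h\|_{p,t}^2\int W,\qquad W\in\W_p .
\end{equation}

\subsection{Iterated norms}
Given $\bq=(q_1,\ldots,q_d)$ with $q_j\ge1$ and a function $V$ on $\T^d$, we compute $\|V\|_\bq$ by taking the $L^{q_d}$ norm in $z_d$, then the $L^{q_{d-1}}$ norm in $z_{d-1}$, and so on. This norm is rotation invariant and non-decreasing in each exponent, and H\"older's inequality holds with the conjugate exponents $\bq'$.

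Formula \eqref{eq:star} now makes sense if $g$ depends on finitely many variables. For general $g$, we let $\|g\|_*$ be the supremum over $d$ of $\|g^{[d]}\|_*$, where $g^{[d]}$ is obtained by setting $z_j=0$ for $j>d$.

The three quantities $C(\cdot,p)$, $A(\cdot,p)$, and $\|\cdot\|_*$ are rotation invariant seminorms with values in $[0,\infty]$, and they are lower semicontinuous on $\Hp^2$. The Fej\'er mean of order $d$ of $g^{[d]}$ is an average of rotations of $g$, and it tends to $g$ in $\Hp^2$ as $d\to\infty$. Each of the three quantities is therefore the limit of its values at these polynomials, whose coefficients vanish whenever those of $g$ do. \emph{In the proofs of Theorems~\ref{thm:osc} and~\ref{thm:main}, we may and do assume that $g$ is a polynomial.}

Weissler's inequality \cite{Wei} says that $\|f(r\,\cdot)\|_{H^q(\mathbb D)}\le\|f\|_{H^p(\mathbb D)}$ when $0<p\le q<\infty$ and $r^2\le p/q$. Bayart \cite{Bay} introduced its iteration into the theory of $\Hp^p$, and we need the following variant.

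\begin{lem}\label{lem:hyp}
If $W$ is in $\W_0$ and $1\le q_j\le r_j^{-2}$, then $\|W(r_1z_1,\ldots,r_dz_d)\|_\bq\le\int W$.
\end{lem}

\begin{proof}
If $d=1$, then $W$ is dominated in the disc by the modulus of the outer function with boundary modulus $W+\varepsilon$, and we apply Weissler's inequality with $p=1$. In general, we apply this case in the variable $z_d$. This replaces $W$ by its integral in $z_d$, which is in $\W_0$, and we conclude by induction.
\end{proof}

\section{Boundedness of $\Tg$ and oscillation at a single scale}\label{sec:osc}

We can now state the precise form of \eqref{eq:comm}.

\begin{thm}\label{thm:osc}
Let $g$ be in $\Hp^2$. The following estimates hold with absolute constants.
\begin{itemize}
\item[(a)] $A(g,p)\ll C(g,p)$ for every $p\ge0$.
\item[(b)] $C(g,p)\ll A(g,p)$ if $p=0$ or if $2/p$ is a positive integer.
\end{itemize}
In particular, if $2/p$ is a positive integer, then $\Tg$ is bounded on $\Hp^p$ if and only if there is a constant $K$ such that
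\[
\int|g-g_\sigma|^2|f_\sigma|^p\le K\|f\|_{\Hp^p}^p
\]
for every $\sigma>0$ and every Dirichlet polynomial $f$.
\end{thm}

The case $p=2$ is \eqref{eq:comm}, since $gf_\sigma-(gf)_\sigma=(g-g_\sigma)f_\sigma$. We note that the passage from one scale to all scales is not automatic in infinite dimensions: it fails for operator-valued measures in the disc \cite{NTV}.

Throughout this section, we write $\|\cdot\|_t$ for $\|\cdot\|_{p,t}$. We will use Green's formula in the half-plane, according to which a polynomial $h$ satisfies
\begin{equation}\label{eq:green}
\Pi_t|h|^2=|h_t|^2+4\int_0^\infty\!\!\int_{\mathbb R}G_t(s,\tau)|h'_{s+i\tau}|^2\,d\tau\,ds,\qquad G_t(s,\tau):=\frac1{4\pi}\log\frac{(t+s)^2+\tau^2}{(t-s)^2+\tau^2}.
\end{equation}
Here $\int_{\mathbb R}G_t(s,\tau)\,d\tau=\min(s,t)$, and $G_t(s,\tau)\asymp s\,\pi_t(\tau)$ when $0<s\le t/2$.

\subsection{Proof of part (a)}
Put $N:=C(g,p)$, and let $W$ be in $\W_p$ with $\int W\le1$. If $s\le t/2$, then $\pi_{t-s}\le2\pi_t$, so $W_t\le2(\Pi_tW)_s$ by \eqref{eq:sub}. Hence
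\begin{equation}\label{eq:box}
\int_0^{t/2}\!\!\int W_t|g'_s|^2\,s\,ds\le2N^2 .
\end{equation}
In the same way, $|g'_{t/2}|^2\le2\Pi_{t/2}|g'_s|^2$ for $s\le t/4$. We multiply this by $sW_t$, integrate, and apply \eqref{eq:box} to the weight $\Pi_{t/2}W$. The result is
\begin{equation}\label{eq:bloch}
\|g'_{t/2}\|_t\ll N/t .
\end{equation}

Now let $h:=g-g_{2t}$. By \eqref{eq:sub}, we have $\int W_{2t}|h|^2\le\int W_t\,\Pi_t|h|^2$, and we insert \eqref{eq:green}. The first term contributes $\ll N^2$, because $\|h_t\|_t\le2t\|g'_{t/2}\|_t$. The range $s\le t/2$ also contributes $\ll N^2$. This follows from the identity $h'_s=g'_s-g'_{s+2t}$, from \eqref{eq:box} applied to $\Pi_tW$, and from \eqref{eq:bloch}.

By \eqref{eq:avg}, the remaining range contributes at most $4t\int_{t/2}^\infty\|h'_s\|_t^2\,ds$, so it suffices to show that $\|h'_s\|_t\ll N/s$ there. For $s\le t$ this is immediate from \eqref{eq:bloch}. For $s>t$, we write $h'_s=(\Pi_a-\Pi_{a+2t})g'_{t/2}$ with $a=s-t/2$. Since $|\partial_a\pi_a|\le\pi_a/a$, the kernel of this operator has $L^1$ norm at most $4t/s$, and \eqref{eq:bloch} applies again. We conclude that $\|g-g_{2t}\|_{2t}\ll N$. \qed

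\subsection{Proof of part (b)}
Put $A:=A(g,p)$; we may assume that $A>0$. For $z$ on the torus, consider the measure $d\mu_z:=|g'_{s+i\tau}(z)|^2\,s\,ds\,d\tau$ in the right half-plane and its box averages
\[
\Gamma_{\sigma+i\tau}(z):=\frac1\sigma\,\mu_z\big((0,\sigma]\times[\tau-\sigma,\tau+\sigma]\big).
\]
Note that $\Gamma_{\sigma+i\tau}$ is a rotation of $\Gamma_\sigma$. In general, these functions are not bounded in terms of $A$, but they behave like bounded functions when tested against our weights.

\begin{lem}\label{lem:form}
There is an absolute constant $K$ such that $\int W_{\sigma/2}\,\Gamma_\sigma\le KA^2\int W$ for every $W$ in $\W_p$ and every $\sigma>0$.
\end{lem}

\begin{proof}
Let $t:=2\sigma$ and $h:=g-g_t$, so that $g'_s=h'_s+g'_{t+s}$. Since $G_t(s,\tau)\gg s/\sigma$ for $s\le\sigma$ and $|\tau|\le\sigma$, formula \eqref{eq:green} gives
\[
\Gamma_\sigma\ll\Pi_t|h|^2+\frac1\sigma\int_{-\sigma}^\sigma\int_0^\sigma|g'_{t+s+i\tau}|^2\,s\,ds\,d\tau .
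\]
By \eqref{eq:avg} and Lemma~\ref{lem:rot}(i), it follows that
\[
\int W_{\sigma/2}\,\Gamma_\sigma\ll\big(\|h\|_{\sigma/2}^2+t^2\|g'_t\|_{\sigma/2}^2\big)\int W\le2\|h\|_{\sigma/2}^2\int W,
\]
and that $\|h\|_{\sigma/2}\le4\|g-g_{\sigma/2}\|_{\sigma/2}\le4A$.
\end{proof}

The part of $\mu_z$ on which $\Gamma$ is small is covered by the classical theory.

\begin{lem}\label{lem:good}
For every $W$ in $\W_0$ and every $\Lambda>0$,
\[
\int_0^\infty\!\!\int_{\{\Gamma_s\le\Lambda\}}W_s|g'_s|^2\,s\,ds\ll\Lambda\int W.
\]
\end{lem}

\begin{proof}
Fix $z$ and let $E:=\{w:\Gamma_w(z)\le\Lambda\}$, which is closed in the open half-plane. We claim that $\mu_z(E\cap Q)\le2\Lambda|I|$ for every box $Q=(0,|I|]\times I$, where $I$ is a compact interval.

Choose a point $\sigma_1+i\tau_1$ of $E\cap Q$ with maximal real part, and discard all points with $|\tau-\tau_1|<\sigma_1$. Repeat this with the remaining set. The intervals of length $\sigma_k$ centered at $\tau_k$ have disjoint interiors, so $\sum_k\sigma_k\le2|I|$. In particular, every point of $E\cap Q$ is eventually discarded. The points discarded at step $k$ lie in $(0,\sigma_k]\times[\tau_k-\sigma_k,\tau_k+\sigma_k]$, which has measure at most $\Lambda\sigma_k$. This proves the claim.

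For $T>0$, the function $w\mapsto W_w(z)^{1/2}/|T+w|$ is bounded and subharmonic, so it is dominated by the Poisson integral of its boundary values. Carleson's embedding theorem for Poisson integrals of $L^2$ functions \cite[Ch.~I]{Gar} yields
\[
\int_E\frac{W_w(z)}{|T+w|^2}\,d\mu_z(w)\ll\Lambda\int_{\mathbb R}\frac{W_{i\tau}(z)}{T^2+\tau^2}\,d\tau .
\]
We multiply by $T/\pi$ and integrate in $z$. By rotation invariance, this gives the desired inequality with an extra factor $T/(T+s)$ in the integrand on the left. Finally, we let $T\to\infty$.
\end{proof}

To finish the proof, let $W$ be in $\W_p$ with $\int W\le1$, and set $J:=\int_0^\infty\int W_s|g'_s|^2\,s\,ds$. This is finite because $g$ is a polynomial. Our assumption on $p$ ensures that $W|g'|^2$ is in $\W_p$. We may therefore apply Lemma~\ref{lem:form} to the weight $(W|g'|^2)_{s/2}$, with $\sigma=s$, to get
\[
\int_0^\infty\!\!\int_{\{\Gamma_s>\Lambda\}}W_s|g'_s|^2\,s\,ds\le\frac{KA^2}\Lambda\int_0^\infty\!\!\int W_{s/2}|g'_{s/2}|^2\,s\,ds=\frac{4KA^2}\Lambda\,J.
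\]
With $\Lambda=8KA^2$, the right-hand side equals $J/2$, and Lemma~\ref{lem:good} shows that $J\ll A^2$. \qed

\section{Comparison of $\X_p$ with a space of $\BMO$ type}\label{sec:bmo}

This section is devoted to our main result.

\begin{thm}\label{thm:main}
Let $g$ be in $\Hp^2$ and $0<p<\infty$.
\begin{itemize}
\item[(a)] $\|\Tg\|_{\mathcal L(\Hp^p)}\ll_p\|g\|_*$.
\item[(b)] If $g$ has degree at most $m$, then $\|g\|_*\ll_pm\,\|\Tg\|_{\mathcal L(\Hp^p)}$.
\item[(c)] If $g$ depends on only $d$ of the variables, then $\|g\|_*\ll_pd\,\|\Tg\|_{\mathcal L(\Hp^p)}$.
\end{itemize}
\end{thm}

In view of \eqref{eq:BPS} and Theorem~\ref{thm:osc}, it suffices to prove that
\begin{equation}\label{eq:three}
A(g,0)\le2\|g\|_*,\qquad\|g\|_*\ll_pmA(g,p),\qquad\|g\|_*\ll dA(g,p),
\end{equation}
respectively. We fix $\sigma>0$ and write $h:=g-g_\sigma$, $r_j:=p_j^{-\sigma}$, and $q_j:=q_j(\sigma)$.

\subsection{Sufficiency, and the case of finitely many primes}
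The conjugate exponents satisfy $q_j'\le1+\sigma\ell_j\le r_j^{-2}$. For $W$ in $\W_0$, we therefore obtain from \eqref{eq:sub}, H\"older's inequality, and Lemma~\ref{lem:hyp} that
\[
\int W_{2\sigma}|h|^2\le\int W_\sigma\,P_\sigma|h|^2\le\|W_\sigma\|_{\bq'}\big\|P_\sigma|h|^2\big\|_\bq\le\|g\|_*^2\int W.
\]
Thus $\|g-g_{2\sigma}\|_{0,2\sigma}\le2\|h\|_{0,2\sigma}\le2\|g\|_*$, which proves (a).

For (c), fix $\chi$ on the torus and let $W(z):=\prod_j(1-r_j^2)|1-r_j\overline{\chi_j}z_j|^{-2}$, the product being over the $d$ variables of $g$. This weight is in $\W_p$ and has integral $1$. For $0<r<1$ and $|\zeta|=1$,
\[
|1-r^{1+1/d}\zeta|\le|1-r\zeta|+\frac rd\log\frac1r\le\Big(1+\frac1d\Big)|1-r\zeta|.
\]
Hence $W\le e^2W_{\sigma/d}$ on the torus, and Lemma~\ref{lem:rot}(i) gives
\[
P_\sigma|h|^2(\chi)=\int W|h|^2\le e^2\|h\|_{p,\sigma/d}^2\le e^2d^2A(g,p)^2 .
\]
This proves (c). \qed

\subsection{Necessity for symbols of degree $m$}
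Let $g$ be a polynomial of degree at most $m$ in $z_1,\ldots,z_d$. The proof of (b) has four steps, and no constant will depend on $d$.

\subsubsection*{Step 1: A sum of squares}
Let $S^\alpha$ denote the backward shift by the multi-index $\alpha$, and put $c_\alpha(r):=\prod_{j:\,\alpha_j>0}(1-r_j^2)$. On the torus,
\begin{equation}\label{eq:sos}
P_\sigma|h|^2(z)=\sum_{|\alpha|\le m}c_\alpha(r)\,|(S^\alpha h)(rz)|^2,\qquad rz:=(r_1z_1,\ldots,r_dz_d).
\end{equation}
Indeed, by polarization and tensorization it is enough to check this for two monomials $z^a$ and $z^b$ in one variable, with $a\ge b$. It then reduces to the identity
\[
r^{a-b}=r^{a+b}+(1-r^2)\sum_{k=1}^br^{a+b-2k}.
\]
Fix $\varepsilon>0$, and define $M(z)$ on all of $\mathbb C^d$ as $\varepsilon$ plus the right-hand side of \eqref{eq:sos}. Then $M=|H|^2$, where $H$ is a zero-free polynomial of degree at most $m$ with values in some $\mathbb C^N$.

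\subsubsection*{Step 2: The test weight}
Let $Q_j$ be the least number of the form $2^kp/2$, $k=0,1,\ldots$, that is at least $q_j$. Then $Q_j\le\kappa q_j$ with $\kappa:=\max(2,p/4)$, and $Q_j$ is an integer multiple of $Q_{j+1}$. Define smooth positive functions $M_j$ on $\mathbb C^j$ by
\[
M_d:=M,\qquad M_{j-1}(z_1,\ldots,z_{j-1}):=\|M_j(z_1,\ldots,z_{j-1},\cdot)\|_{L^{Q_j}(\T)}.
\]
Thus $M_0=\|M\|_\bQ\ge\|P_\sigma|h|^2\|_\bq$. With $Q_{d+1}:=0$, our weight is
\begin{equation}\label{eq:Phi}
\Phi:=\prod_{j=1}^d\Big(\frac{M_j}{M_{j-1}}\Big)^{Q_j}=M_0^{-Q_1}\prod_{j=1}^dM_j^{Q_j-Q_{j+1}} .
\end{equation}
The first expression shows that $\Phi$ is a probability density on $\T^d$, under which $z_j$ has conditional density $(M_j/M_{j-1})^{Q_j}$ given $z_1,\ldots,z_{j-1}$.

We claim that $\Phi$ is in $\W_p$. If $2Q_d=2^kp$, then $M^{Q_d}$ is a constant times the average of $|\langle H,\xi\rangle^{2^k}|^p$ over the unit vectors $\xi$ in $\mathbb C^N$, so it is in $\W_p$. If $M_j^{Q_j}$ is in $\W_p$, then so is its integral $M_{j-1}^{Q_j}$, and so are the integer powers $M_{j-1}^{Q_{j-1}}$ and $M_{j-1}^{Q_{j-1}-Q_j}$ of the latter. The claim follows by downward induction.

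Since $Q_d>1$, the second expression in \eqref{eq:Phi} also shows that $\Phi/M$ is in $\W_0$. Moreover, H\"older's inequality in the variables $z_d,\ldots,z_1$, in this order, gives
\begin{equation}\label{eq:inv}
\int\frac\Phi M=\frac1{M_0}\int\prod_{j=1}^d\Big(\frac{M_j}{M_{j-1}}\Big)^{Q_j-1}\le\frac1{M_0}.
\end{equation}

\subsubsection*{Step 3: The decay of the weight}
The following estimate is the point where the degree enters.

\begin{lem}\label{lem:decay}
There is a constant $K_p$, depending only on $p$, such that $\int\Phi_t\ge e^{-K_pmt/\sigma}$ for all $t>0$.
\end{lem}

\begin{proof}
Let $D_i$ be the derivative with respect to $\log|z_i|$. Differentiating the definition of $M_{j-1}$, we see that for $i<j$ the function $D_i\log M_{j-1}$ is the conditional expectation of $D_i\log M_j$ under $\Phi$, given $z_1,\ldots,z_{j-1}$. Hence
\[
\delta_i:=\int\Phi\,D_i\log M_j
\]
does not depend on $j\ge i$. By \eqref{eq:Phi}, it follows that $\int D_i\Phi=\sum_{j\ge i}(Q_j-Q_{j+1})\delta_i=Q_i\delta_i$. Since $\log\Phi$ is plurisubharmonic on $\mathbb C^d$, the function $t\mapsto\log\int\Phi_t$ is convex on $\mathbb R$. It vanishes at $0$, and its derivative there is $-E$, where $E:=\sum_i\ell_iQ_i\delta_i$. Thus $\int\Phi_t\ge e^{-Et}$, and we have to show that $E\ll_pm/\sigma$.

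Consider
\[
L(t_1,\ldots,t_d):=\log\|M(e^{t_1}z_1,\ldots,e^{t_d}z_d)\|_\bQ .
\]
Differentiating through the $d$ integrals, we find that $\partial_iL(0)=\delta_i$. Lemma~\ref{lem:rot}(iii), applied to $H$, gives
\begin{equation}\label{eq:delta}
\delta_i\ge0,\qquad\sum_i\delta_i\le2m,\qquad\frac\sigma2\sum_i\ell_i\delta_i\le L\Big(\frac{\sigma\ell_1}2,\ldots,\frac{\sigma\ell_d}2\Big)-L(0).
\end{equation}
To estimate the last difference, put $V:=\varepsilon+|h|^2$. Since $1-r_j^2\le2(1-r_j)$, we have $c_\alpha(r)\le2^mc_\alpha(r^{1/2})$ for $|\alpha|\le m$. Comparing with \eqref{eq:sos} at the scale $\sigma/2$, we get $M(r^{-1/2}z)\le2^mP_{\sigma/2}V(z)$ on the torus. Consequently,
\begin{equation}\label{eq:out}
\|M(r^{-1/2}z)\|_\bQ\le2^m\|V\|_\bQ .
\end{equation}

We now bound $\|V\|_\bQ$ by $\|M\|_\bQ$. Write $z=(z',z'')$, where $z'$ comprises the variables with $\sigma\ell_j\le1$, and split $r$ and $\bQ$ accordingly. The variables $z''$ are the innermost ones, and their exponents are at most $3\kappa$. Put $v(z'):=\int V(z',z'')\,dz''$. By Lemma~\ref{lem:rot}(iii) with $R=\sqrt{3\kappa}$ and Lemma~\ref{lem:hyp},
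\[
\|V(z',\cdot)\|_{\bQ''}\le(3\kappa)^m\|V(z',\cdot/R)\|_{L^{3\kappa}}\le(3\kappa)^mv(z').
\]
Next, $v$ is the squared norm of a Hilbert space valued polynomial of degree at most $m$, and $r_j\ge1/e$ for the variables $z'$. Another application of Lemma~\ref{lem:rot}(iii) yields
\[
\|v\|_{\bQ'}\le e^{2m}\|v(z'/e)\|_{\bQ'}\le e^{2m}\|v(r'z')\|_{\bQ'}.
\]
Here $\bQ'$ and $\bQ''$ denote the two parts of $\bQ$. Finally, $M=P_\sigma V$ on the torus, so \eqref{eq:sub} shows that $v(r'z')\le\int M(z',z'')\,dz''\le\|M(z',\cdot)\|_{\bQ''}$. Altogether,
\[
\|V\|_\bQ\le(3e^2\kappa)^m\|M\|_\bQ .
\]
Together with \eqref{eq:delta} and \eqref{eq:out}, this gives $\sigma\sum_i\ell_i\delta_i\le2m\log(6e^2\kappa)$. Therefore
\[
E\le\kappa\sum_i\Big(2\ell_i+\frac1\sigma\Big)\delta_i\le\kappa\big(4\log(6e^2\kappa)+2\big)\frac m\sigma .\qedhere
\]
\end{proof}

\subsubsection*{Step 4: Conclusion}
Take $t:=\sigma/m$. Since $\Phi/M$ is plurisubharmonic, \eqref{eq:inv} implies that $\int(\Phi/M)_t\le1/M_0$. By Lemma~\ref{lem:decay} and the Cauchy--Schwarz inequality,
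\[
e^{-2K_p}\le\Big(\int\Phi_t\Big)^2\le\frac1{M_0}\int\Phi_tM_t .
\]
On the other hand, $M_t\le P_tM=\varepsilon+P_{\sigma+t}|h|^2$ on the torus. Since $\Phi$ is in $\W_p$, we obtain from \eqref{eq:avg} and Lemma~\ref{lem:rot}(i) that
\[
\int\Phi_tM_t\le\varepsilon+\|g-g_{mt}\|_{p,t}^2\le\varepsilon+m^2A(g,p)^2 .
\]
Letting $\varepsilon\to0$, we arrive at $\|P_\sigma|h|^2\|_\bq\le e^{2K_p}m^2A(g,p)^2$. This is the remaining inequality in \eqref{eq:three}, and Theorem~\ref{thm:main} is proved. \qed

\section{Dependence on $p$, exponential integrability, and multiplicative symbols}\label{sec:cons}

\subsection{Dependence on $p$}
The proof of \cite[Cor.~6.4]{BPS} shows that $|\langle f,g\rangle_{\Hp^2}|\ll C(g,1)\|f\|_{\Hp^1}$ when $f(+\infty)=0$. Theorem~\ref{thm:main} therefore has the following immediate consequence.

\begin{cor}\label{cor:deg}
Let $g$ have degree at most $m$, and let $0<p,q<\infty$. Then $g$ is in $\X_p$ if and only if $\|g\|_*<\infty$, and
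\[
\|\Tg\|_{\mathcal L(\Hp^q)}+\|g-b_1\|_{(\Hp^1)^*}\ll_{p,q}m\,\|\Tg\|_{\mathcal L(\Hp^p)}.
\]
If $g$ depends on only $d$ variables, then the same holds with $d$ in place of $m$.
\end{cor}

For $m=1$, the independence of $p$ is \cite[Thm.~5.5]{BPS}. For finitely many variables it is \cite[Cor.~6.5]{BPS}, where it is deduced from the assertion that the Carleson measures for $H^p(\mathbb D^d)$ do not depend on $p$. A counterexample to that assertion has recently been announced by Limani, Perfekt, and Rydhe \cite{LPR}. The proof given here does not use it.

\begin{cor}\label{cor:mult}
If $g$ is in $\X_p$ for some $0<p<\infty$ and $\varepsilon>0$, then $\widetilde g(s):=\sum_{n\ge2}b_n\Omega(n)^{-1-\varepsilon}n^{-s}$ satisfies $\|\widetilde g\|_*<\infty$. In particular, $\widetilde g$ is in $(\Hp^1)^*$ and in $\X_q$ for every $0<q<\infty$.
\end{cor}

\begin{proof}
We may assume that $b_1=0$. The series $F_xg:=\sum_n(1-\Omega(n)/x)_+b_nn^{-s}$ is the average of the rotations $g(e^{i\theta}z)$ against a Fej\'er kernel, and it has degree at most $x$. Hence $\|F_xg\|_*\ll_px\,C(g,p)$ for $x\ge1$. It remains to observe that
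\[
\widetilde g=(1+\varepsilon)(2+\varepsilon)\int_1^\infty F_xg\,\frac{dx}{x^{2+\varepsilon}}.\qedhere
\]
\end{proof}

\subsection{A converse of the John--Nirenberg inequality}
Since $P_\sigma$ is a contraction for every iterated norm, Lemma~\ref{lem:rot}(ii) gives
\begin{equation}\label{eq:deriv}
\|g\|_*\le2\sup_{0<\sigma\le1}\sigma\,\|g'\|_{2\bq(\sigma)},
\end{equation}
where the norm on the right is again understood as a supremum over $d$. Put $\|g\|_{\exp}:=\sup_{q\ge1}\|g\|_{\Hp^q}/q$. This is finite precisely when $e^{c|g|}$ is integrable for some $c>0$.

\begin{thm}\label{thm:JN}
If $b_1=0$ and $0<p<\infty$, then
\[
\|g\|_{\exp}\ll_p\|\Tg\|_{\mathcal L(\Hp^p)}\ll_p\|g'\|_{\exp}.
\]
If $b_n=0$ for $n>N$, then the right-hand side is at most $(\log N)\|g\|_{\exp}$.
\end{thm}

\begin{proof}
The left inequality is Pommerenke's argument, as in \cite{BPS}: the identity $g^k=k\,\Tg(g^{k-1})$ gives $\|g\|_{\Hp^{kp}}\le k\|\Tg\|_{\mathcal L(\Hp^p)}$. The right inequality follows from \eqref{eq:deriv} and Theorem~\ref{thm:main}(a), since $2q_j(\sigma)\le7/\sigma$ for $\sigma\le1$. The last assertion is Bernstein's inequality $\|g'\|_{\Hp^q}\le(\log N)\|g\|_{\Hp^q}$.
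\end{proof}

\subsection{Multiplicative symbols}
The case $p=2$ of the next result is \cite[Thm.~3.3]{BPS}, where the endpoint $\lambda=1$ required a delicate estimate of divisor sums.

\begin{thm}
Let $\lambda>0$, and let $\psi$ be completely multiplicative with $\psi(p_j)=\lambda\ell_j/p_j$. Then, for each $0<p<\infty$, the symbol $g(s)=\sum_{n\ge2}\psi(n)(\log n)^{-1}n^{-s}$ is in $\X_p$ if and only if $\lambda\le1$.
\end{thm}

\begin{proof}
Suppose that $\lambda\le1$, and write $\psi_j:=\psi(p_j)\le1/e$. Since $1-g'=\prod_j(1-\psi_jz_j)^{-1}$, the iterated norm of $1-g'$ is a product of one variable norms. By Mertens's theorem, the factors with $p_j\le1/\sigma$ contribute at most $\prod(1-\psi_j)^{-1}\ll\sigma^{-\lambda}$. The function $\log|1-\psi_jz_j|$ has mean zero and modulus at most $2\psi_j$, so Hoeffding's lemma bounds the $j$th factor by $\exp(4q_j(\sigma)\psi_j^2)$. Moreover,
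\[
\sum_{p_j>1/\sigma}q_j(\sigma)\psi_j^2\ll1+\frac1\sigma\sum_{p_j>1/\sigma}\frac{\log p_j}{p_j^2}\ll1 .
\]
Thus $\|g\|_*<\infty$ by \eqref{eq:deriv}.

Now let $\lambda>1$, and choose $\rho<1$ with $\rho\lambda>1$. If $g$ were in $\X_p$, then the symbol $\widetilde g$ of Corollary~\ref{cor:mult} would be in $\X_2$. Its coefficients dominate a constant multiple of those of the symbol with parameter $\rho\lambda$. The matrices of the two operators have nonnegative entries, so the latter symbol would also be in $\X_2$. This contradicts \cite[Thm.~3.3]{BPS}.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{The factor in Theorem~\ref{thm:main}}
We first show that parts (b) and (c) cannot be improved.

\begin{thm}
For every $m\ge1$ there is a Dirichlet polynomial $g$ of degree $2m$, involving $m$ primes, such that $\|g\|_*\gg m$ while $\|\Tg\|_{\mathcal L(\Hp^p)}\ll_p1$ for every $p$.
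\end{thm}

\begin{proof}
Choose $m$ primes in $[x,2x]$, with $x$ large. Let $L$ be $m^{-1/2}$ times the sum of the corresponding variables, and put $u:=L^2$ and $g(s):=u(ms)$. Khintchine's inequality gives $\|u\|_{\Hp^q}\ll q$. By Bernstein's inequality, $\|u-u_\sigma\|_{\Hp^q}\ll q\min(1,\sigma\log x)$, and hence $\|u\|_*\ll1$.

For $W$ in $\W_0$, let $W^\flat(\zeta)$ be the average of $W$ over the points $z$ with $z_j^m=\zeta_j$ for all $j$. Then $W^\flat$ is in $\W_0$, it has the same integral as $W$, and
\[
\int W_t|g-g_t|^2=\int(W^\flat)_{mt}|u-u_{mt}|^2 .
\]
Thus $A(g,0)\le A(u,0)\le2\|u\|_*\ll1$, and the bound for $\Tg$ follows from Theorem~\ref{thm:osc}(b).

Now take $\sigma=1/(m\log x)$, so that $q_j(\sigma)\ge m$ for our primes when $x$ is large. We have $P_\sigma|g-g_\sigma|^2\ge|g_\sigma-g_{2\sigma}|^2$. As $x\to\infty$, the polynomial $g_\sigma-g_{2\sigma}$ tends to $(e^{-2}-e^{-4})g$. For large $x$, it follows that $\|g\|_*\gg\|L\|_{\Hp^{2m}}^2$. Since $L^m$ has a coefficient equal to $m!\,m^{-m/2}$, this is at least $m/e^2$.
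\end{proof}

\subsection{The gap between $\X_1$ and $\X_2$}
Our last result gives the lower bound in Question~\ref{que:exp}. The construction is that of Z.~Li and Wang \cite{LW}, and we only keep track of the degree.

\begin{thm}
There is a constant $a>0$ such that for every large $m$, some non-constant Dirichlet polynomial $g$ of degree at most $m$ satisfies $\|\Tg\|_{\mathcal L(\Hp^1)}\ge m^a\|\Tg\|_{\mathcal L(\Hp^2)}$.
\end{thm}

\begin{proof}
Let $\nu$ be large, $\eta:=\nu^{-1/5}$, and $S:=\nu^{-1/2}(z_1+\cdots+z_\nu)$. The case $\ell=2$, $p=1$ of \cite[Lem.~3.1]{LW} provides absolute constants $c,K>0$, a number $\delta\asymp\nu^{-2}$, and a function $\varphi$ on $\T^\nu$ with the following properties. It is a finite sum of squared moduli of $2$-homogeneous polynomials, and for every $k$-homogeneous polynomial $f$,
\[
\varphi\le1+K\delta,\qquad\int\varphi|f|^2\le\big(1+K\delta\eta(k+2)\big)\int|f|^2,\qquad\int\varphi|S|\ge(1+c\delta)\int|S|.
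\]
Put $R:=(\log\nu)/(10K)$ and $N:=\lfloor R/\delta\rfloor$. Let $\Psi$ be the product of $N$ copies of $\varphi$ in disjoint blocks of variables. We write $\Psi=\sum_i|G_i|^2$, where the $G_i$ are $2N$-homogeneous, and set $G:=\sum_iw_i^NG_i$ with new variables $w_i$.

Let $f$ be $k$-homogeneous in all the variables, and put $y:=k/N$. A monomial of degree at most $k+N$ is divisible by at most $1+y$ of the $w_i^N$. The Cauchy--Schwarz inequality therefore gives $\int|Gf|^2\le(1+y)\int\Psi|f|^2$. The last quadratic form preserves the degree in each block, and it acts as a tensor product when these degrees are fixed. Hence
\begin{equation}\label{eq:hom}
\Big(\frac{3N}{3N+k}\Big)^2\int|Gf|^2\le\frac9{3+y}\exp\big(KR\min(1,\eta(2+y))\big)\int|f|^2\ll\int|f|^2 .
\end{equation}
In the last step, the exponential is bounded if $y\le1/(\eta R)$, and otherwise the whole factor is at most $9R\nu^{-1/10}$.

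Assign distinct primes in $[x,2x]$ to the variables, and let $g$ be the Dirichlet polynomial corresponding to $G$. As $x\to\infty$, we have $g'/\log x\to-3NG$ uniformly on the torus. Decompose $\Hp^2$ according to the degree $k$ in these primes and the monomial in the other primes. The operator $\Tg$ maps the resulting subspaces into mutually orthogonal ones, and on each of them
\[
\|\Tg f\|_{\Hp^2}\le\frac{\|g'f\|_{\Hp^2}}{(3N+k)\log x}.
\]
By \eqref{eq:hom}, $\|\Tg\|_{\mathcal L(\Hp^2)}\ll1$ for large $x$.

Finally, let $f$ be the product of the $N$ copies of $S$. We test $C(g,1)$ with $W=|f|$ and rescale $s$ by $\log x$. Fatou's lemma gives
\[
\liminf_{x\to\infty}C(g,1)^2\ge9N^2\int_0^\infty e^{-7Ns}s\,ds\cdot\frac{\int|f|\Psi}{\int|f|}\ge\frac9{49}(1+c\delta)^N\ge\nu^{c'}
\]
for some absolute $c'>0$ and all large $\nu$. The degree of $g$ is $3N\le\nu^3$, so we finish by taking $\nu=\lfloor m^{1/3}\rfloor$ and using \eqref{eq:BPS}.
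\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} A.~Aleman and J.~A. Cima, \emph{An integral operator on $H^p$ and Hardy's inequality}, J. Anal. Math. \textbf{85} (2001), 157--176.

\bibitem{AS} A.~Aleman and A.~G. Siskakis, \emph{An integral operator on $H^p$}, Complex Variables Theory Appl. \textbf{28} (1995), 149--158.

\bibitem{Bay} F.~Bayart, \emph{Hardy spaces of Dirichlet series and their composition operators}, Monatsh. Math. \textbf{136} (2002), 203--236.

\bibitem{BPc} O.~F. Brevig and K.-M. Perfekt, \emph{Correction to: Weak product spaces of Dirichlet series}, Integral Equations Operator Theory \textbf{95} (2023).

\bibitem{BPS} O.~F. Brevig, K.-M. Perfekt, and K.~Seip, \emph{Volterra operators on Hardy spaces of Dirichlet series}, J. Reine Angew. Math. \textbf{754} (2019), 179--223; arXiv:1602.04729.

\bibitem{DY} X.~T. Duong and L.~Yan, \emph{New function spaces of BMO type, the John--Nirenberg inequality, interpolation, and applications}, Comm. Pure Appl. Math. \textbf{58} (2005), 1375--1420.

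\bibitem{Gar} J.~B. Garnett, \emph{Bounded analytic functions}, revised first ed., Graduate Texts in Mathematics, vol. 236, Springer, New York, 2007.

\bibitem{HLS} H.~Hedenmalm, P.~Lindqvist, and K.~Seip, \emph{A Hilbert space of Dirichlet series and systems of dilated functions in $L^2(0,1)$}, Duke Math. J. \textbf{86} (1997), 1--37.

\bibitem{JM} M.~Junge and T.~Mei, \emph{BMO spaces associated with semigroups of operators}, Math. Ann. \textbf{352} (2012), 691--743.

\bibitem{LW2} M.~Li and M.~Wang, \emph{Sharp coefficient criteria for Volterra operators on Hardy spaces of Dirichlet series}, arXiv:2612.11436.

\bibitem{LW} Z.~Li and M.~Wang, \emph{Volterra operators bounded precisely for even exponents on Hardy spaces of Dirichlet series}, arXiv:2612.05469.

\bibitem{LPR} A.~Limani, K.-M. Perfekt, and E.~Rydhe, \emph{Carleson embeddings, weak factorisation and Hankel forms in the bidisc}, arXiv:2612.24626.

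\bibitem{NTV} F.~Nazarov, S.~Treil, and A.~Volberg, \emph{Counterexample to the infinite dimensional Carleson embedding theorem}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{325} (1997), 383--388.

\bibitem{Pom} Ch.~Pommerenke, \emph{Schlichte Funktionen und analytische Funktionen von beschr\"ankter mittlerer Oszillation}, Comment. Math. Helv. \textbf{52} (1977), 591--602.

\bibitem{Wei} F.~B. Weissler, \emph{Logarithmic Sobolev inequalities and hypercontractive estimates on the circle}, J. Funct. Anal. \textbf{37} (1980), 218--234.

\end{thebibliography}

\end{document}
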